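\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\ra}{\rightarrow}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\Mod}{\operatorname{\mathsf{Mod}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\Sub}{\operatorname{\mathsf{Sub}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\im}{\operatorname{\mathsf{im}}}
\renewcommand{\ker}{\operatorname{\mathsf{ker}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Fp}{\mathbf{F}_p}

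\begin{document}
\title[Balance, injective envelopes and measurable cardinals]{Balanced stable categories, injective envelopes and measurable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ct$ be an additive subcategory of projective objects of an abelian category $\ca$, closed under direct summands. We prove that $\ca/\langle\ct\rangle$ is balanced if and only if all its epimorphisms are cokernels. If $\ct$ is covariantly finite and $\ca$ has injective envelopes, this happens exactly when $\ct$ is closed under injective envelopes. The same criterion holds for the projectively stable category of all modules over any ring whose cardinality is below every measurable cardinal. This bound is optimal: each measurable cardinal is the cardinality of a ring for which the criterion fails.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

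Let $\ca$ be an abelian category and let $\ct$ be a full additive subcategory consisting of projective objects. The stable category $\ul{\ca}=\ca/\langle\ct\rangle$ is the quotient of $\ca$ by the morphisms that factor through objects of $\ct$. It is rarely abelian, and one would like to know when it keeps the following features of abelian categories.

\begin{definition}
An additive category is \emph{balanced} if its monic epimorphisms are invertible. It is \emph{normal} if each monomorphism is a kernel, and \emph{conormal} if each epimorphism is a cokernel.
\end{definition}

Normal categories and conormal categories are clearly balanced. Nicol\'as and Saor\'{\i}n \cite[Theorem 1]{NS} characterized the balance of $\ul{\ca}$ by a test to be applied to every non-split monomorphism with domain in $\ct$. They turned this test into a structural condition on $\ct$ under two further hypotheses: that $\ct$ is covariantly finite, and that subobjects of projective objects are projective \cite[Proposition 9]{NS}. Later, Martsinkovsky and Zangurashvili \cite{MZ} studied the category $R\ul{\Mod}$ of all left $R$-modules modulo all projective ones. For $R$ left hereditary they proved that it is normal if and only if it is abelian, if and only if the injective envelope $E(R)$ is projective. They also showed that balance forces these conditions if, in addition, $R$ has the descending chain condition on direct summands. The recent paper \cite{Z} gives further descriptions of these hereditary rings.

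Our aim is to describe balance without any hereditary hypothesis. For module categories the statement to be decided is
\begin{equation}\tag{$*$}
\begin{gathered}
R\ul{\Mod}\text{ is balanced if and only if}\\
\text{the injective envelope of every projective $R$-module is projective.}
\end{gathered}
\end{equation}
The second condition goes back to Colby and Rutter \cite{CR}. We show that $(*)$ holds for all rings if and only if there is no measurable cardinal.

Section \ref{s:general} works in the full generality of \cite[Theorem 1]{NS}. There we prove that balance is equivalent to conormality (Theorem \ref{t:conormal}) and we determine when $\ul{\ca}$ is normal (Proposition \ref{p:normal}). In Section \ref{s:finite} we show that the three properties coincide when $\ct$ is covariantly finite (Theorem \ref{t:finite}). This settles the case of finitely generated modules over noetherian rings and Artin algebras. Section \ref{s:modules} contains the main result, Theorem \ref{t:main}. It proves $(*)$, together with a description of the rings involved, whenever $|R|$ is below every measurable cardinal. No finiteness condition on $R$ is assumed. In Section \ref{s:measurable} we construct a counterexample to $(*)$ of any prescribed measurable cardinality (Theorem \ref{t:measurable}). The examples of Section \ref{s:examples} show what can happen when $\ct$ is not covariantly finite.

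Several tools come from elsewhere. Lemma \ref{l:chase} is a form of Chase's lemma \cite{Ch60,Ch62}, which was extended to index sets of non-measurable size by Dugas and Zimmermann-Huisgen \cite{DZ}. Breaz \cite{B} and \v{S}aroch \cite{Sa} used such lemmas to decide when large direct sums are summands of products, and \v{S}aroch used large cardinals to realize free modules as such summands. Injective modules over twisted polynomial rings, like the one in Section \ref{s:measurable}, go back to Cozzens \cite{Co}.

From now on $\ct$ consists of projective objects and is closed under finite direct sums and direct summands. The letters $T,T',T''$ denote objects of $\ct$, and $\ol f$ is the class in $\ul{\ca}$ of a morphism $f$. Rings have an identity, modules are left modules, and $E(M)$ is the injective envelope of $M$. For $Y\subseteq R$ we write $l(Y)$ and $r(Y)$ for the left and right annihilators of $Y$. A module is \emph{torsionless} if it embeds in a product of copies of $R$. Measurable cardinals are uncountable, and a cardinal is \emph{$\omega$-measurable} if it is greater than or equal to some measurable cardinal. We refer to \cite{St} for torsion theories and to \cite[Chapter 10]{J} for set theory.

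\section{Kernels and cokernels in stable categories}\label{s:general}

We first give a name to the monomorphisms that occur in \cite{NS}.

\begin{definition}
A monomorphism $\mu:K\ra X$ of $\ca$ is \emph{tight} if, for every $h:X\ra T$ with $T\in\ct$, the induced epimorphism $K\ra\im(h\mu)$ extends along $\mu$. An object $G$ is \emph{tightly injective} if, for every tight monomorphism $\mu:K\ra X$, each morphism $K\ra G$ extends along $\mu$.
\end{definition}

In these terms, Lemma 3, Propositions 4 and 5, and Theorem 1 of \cite{NS} give the following facts.
\begin{enumerate}[(F1)]
\item Each epimorphism of $\ul{\ca}$ is isomorphic to $\ol f$ for an epimorphism $f$ of $\ca$.
\item Let $f$ be an epimorphism of $\ca$ with kernel $\mu$. Then $\ol f$ is an epimorphism if and only if $\mu$ is tight, and $\ol f$ is a monomorphism if and only if $\ol\mu=0$.
\item $\ul{\ca}$ is balanced if and only if every tight monomorphism with domain in $\ct$ splits.
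\end{enumerate}

\begin{lemma}\label{l:tight}
The following statements hold:
\begin{enumerate}[1)]
\item Every pushout of a tight monomorphism is tight.
\item The class of tightly injective objects contains the injective objects. It is closed under direct summands and under the products that exist in $\ca$.
\item If an object of $\ct$ is tightly injective, then so are all its subobjects.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu:K\ra X$ be tight.

The argument for 1) is implicit in the proof of \cite[Theorem 1]{NS}. Let $\mu':K'\ra X'$ and $u':X\ra X'$ form the pushout of $\mu$ and $u:K\ra K'$. Given $h:X'\ra T$, let $\pi:K'\ra\im(h\mu')$ be the induced epimorphism. Since $\im(hu'\mu)\subseteq\im(h\mu')$, tightness of $\mu$ gives $a:X\ra\im(h\mu')$ with $a\mu=\pi u$. The pair $(a,\pi)$ defines an extension of $\pi$ to $X'$.

Assertion 2) is clear. For 3), let $M$ be a subobject of a tightly injective $T$ and let $u:K\ra M$ be a morphism. The composite $K\ra M\ra T$ extends to some $h:X\ra T$. By tightness, $K\ra\im(h\mu)$ extends to $X$. Since $\im(h\mu)\subseteq M$, this yields an extension of $u$.
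\end{proof}

\begin{theorem}\label{t:conormal}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item $\ul{\ca}$ is balanced.
\item Every object of $\ct$ is tightly injective.
\item $\ul{\ca}$ is conormal.
\end{enumerate}
\end{theorem}
\begin{proof}
$1)\Rightarrow 2)$ Let $\mu:K\ra X$ be tight and let $u:K\ra T$ be a morphism. The pushout of $\mu$ along $u$ splits, by Lemma \ref{l:tight} and (F3). Hence $u$ extends along $\mu$.

$2)\Rightarrow 3)$ By (F1) and (F2), it suffices to consider $\ol f$, where $f:X\ra Y$ is an epimorphism with tight kernel $\mu:K\ra X$. We show that $\ol f$ is a cokernel of $\ol\mu$. Suppose that $g:X\ra Z$ satisfies $g\mu=vu$, with $u:K\ra T$ and $v:T\ra Z$. By 2) we can write $u=h\mu$. Then $(g-vh)\mu=0$, so $g-vh=g'f$ for some $g'$. Thus $\ol g=\ol{g'}\,\ol f$, and $\ol{g'}$ is unique because $\ol f$ is an epimorphism.

$3)\Rightarrow 1)$ is clear.
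\end{proof}

\begin{corollary}\label{c:reject}
Suppose that $\ul{\ca}$ is balanced, and let $K\subseteq X$ be a subobject on which all morphisms from $X$ to objects of $\ct$ vanish. Then $\ca(K,T)=0$ for every $T\in\ct$.
\end{corollary}
\begin{proof}
The inclusion $K\ra X$ is trivially tight. So each morphism $K\ra T$ extends to $X$, and is therefore zero.
\end{proof}

Normality has a simpler description. For modules over left hereditary rings it is due to \cite{MZ}. The proof begins by representing a morphism by a monomorphism, a device studied in \cite{AB,K}.

\begin{proposition}\label{p:normal}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item $\ul{\ca}$ is normal.
\item For every monomorphism $\mu:T\ra X$ with $T\in\ct$ there is $h:X\ra T'$, with $T'\in\ct$, such that $h\mu$ is a monomorphism.
\end{enumerate}
If the objects of $\ct$ have injective envelopes, they are also equivalent to:
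\begin{enumerate}
\item[3)] $\ct$ is closed under injective envelopes.
\end{enumerate}
\end{proposition}
\begin{proof}
$2)\Rightarrow 1)$ Let $f:X\ra Y$ be such that $\ol f$ is monic, and let $k:K\ra X$ be its kernel. Then $\ol k=0$, so $k$ factors through a morphism $u:K\ra T$, which is necessarily monic. Let $\mu':T\ra X'$ and $u':X\ra X'$ form the pushout of $k$ and $u$. Choose $h':X'\ra T'$ with $h'\mu'$ monic and put $h=h'u'$. Then $hk=h'\mu'u$ is monic, and hence so is $(f,h):X\ra Y\oplus T'$. We may therefore assume that $f$ is monic in $\ca$.

Let $g:Y\ra Z$ be its cokernel, and suppose that $w:V\ra Y$ satisfies $gw=pt$ with $t:V\ra T''$ and $p:T''\ra Z$. As $T''$ is projective, $p=gp'$ for some $p'$. Then $w-p't$ factors through $f$, so $\ol w$ factors through $\ol f$. Since $\ol f$ is monic, it is a kernel of $\ol g$.

$1)\Rightarrow 2)$ Let $f:X\ra Y$ be the cokernel of $\mu$. By (F2), $\ol f$ is monic, so it is a kernel of $\ol g$ for some $g:Y\ra Z$. Write $gf=ph$ with $h:X\ra T'$ and $p:T'\ra Z$. Let $V$ be the pullback of $g$ and $p$, with projection $v:V\ra Y$, and let $j:X\ra V$ be induced by $(f,h)$. Since $\ol g\,\ol v=0$, we have $\ol v=\ol f\,\ol s$ for some $s:V\ra X$. From $\ol f\,\ol s\,\ol j=\ol f$ we get $\ol s\,\ol j=\id$. Hence $\id_X-sj$ factors through some $h':X\ra T''$. It follows that $(f,h,h'):X\ra Y\oplus T'\oplus T''$ is monic. As $f\mu=0$, the morphism $(h,h')\mu$ is monic.

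$2)\Rightarrow 3)$ A morphism $E(T)\ra T'$ that is monic on $T$ is monic, hence split.

$3)\Rightarrow 2)$ Extend the inclusion $T\ra E(T)$ along $\mu$.
\end{proof}

\section{When $\ct$ is covariantly finite}\label{s:finite}

Recall that $\ct$ is covariantly finite if each object $X$ has a $\ct$-preenvelope, that is, a morphism $X\ra T$ through which every morphism from $X$ to an object of $\ct$ factors. Let $\Sub(\ct)$ be the class of subobjects of objects of $\ct$, and let ${}^\perp\ct$ be the class of objects with no nonzero morphism to an object of $\ct$. When subobjects of projectives are projective, the equivalence of 1), 4) and 5) below is contained in \cite[Proposition 9]{NS}.

\begin{theorem}\label{t:finite}
If $\ct$ is covariantly finite in $\ca$, the following assertions are equivalent:
\begin{enumerate}[1)]
\item $\ul{\ca}$ is balanced.
\item $\ul{\ca}$ is normal and conormal.
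\item For every monomorphism $\mu:T\ra X$ with $T\in\ct$ there is $h:X\ra T'$, with $T'\in\ct$, such that $h\mu$ is a monomorphism.
\item $({}^\perp\ct,\Sub(\ct))$ is a hereditary torsion theory in $\ca$.
\end{enumerate}
If the objects of $\ct$ have injective envelopes, they are also equivalent to:
\begin{enumerate}
\item[5)] $\ct$ is closed under injective envelopes.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{t:conormal} and Proposition \ref{p:normal} give $3)\Rightarrow 2)\Rightarrow 1)$ and $3)\Leftrightarrow 5)$.

$1)\Rightarrow 4)$ Let $tX$ be the kernel of a $\ct$-preenvelope of $X$. Then $X/tX\in\Sub(\ct)$, and every subobject of $tX$ lies in ${}^\perp\ct$ by Corollary \ref{c:reject}. There are no nonzero morphisms from ${}^\perp\ct$ to $\Sub(\ct)$, so the pair is a torsion theory. It is hereditary because $tX=X$ for $X\in{}^\perp\ct$.

$4)\Rightarrow 3)$ Let $tX$ be the torsion subobject of $X$. Then $T\cap tX$ is both torsion and torsionfree, hence zero. Take for $h$ the projection $X\ra X/tX$ followed by an embedding in an object of $\ct$.
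\end{proof}

\begin{corollary}
Let $R$ be a left and right noetherian ring. The category $R\ul{\fmod}$ of finitely generated modules modulo projectives is balanced if and only if $E(R)$ is flat. For an Artin algebra this means that the dominant dimension is at least one.
\end{corollary}
\begin{proof}
For $X$ finitely generated, a finite set of generators of the right module $\Hom_R(X,R)$ defines a projective preenvelope. So Theorem \ref{t:finite} applies. Recall that a module is flat if and only if every map to it from a finitely presented module factors through a finitely generated free module.

Assume assertion 3) of the theorem. A map from a finitely generated module to $E(R)$ has its image in a finitely generated $X$ with $R\subseteq X\subseteq E(R)$. Some map $X\ra R^m$ is monic on $R$, hence monic, and the inclusion $X\ra E(R)$ extends to $R^m$. Thus $E(R)$ is flat.

Conversely, let $E(R)$ be flat and let $\mu:T\ra X$ be a monomorphism in $R\fmod$ with $T$ projective. An embedding $T\ra E(R)^n$ extends to $X$, and the extension factors through some $h:X\ra R^m$. Then $h\mu$ is monic.
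\end{proof}

\section{Balance when $\ct$ consists of all projective modules}\label{s:modules}

In this section $\ca=R\Mod$ and $\ct$ is the class of all projective modules. This class is seldom covariantly finite, so a different method is needed. We will embed a large free module tightly in a product, and obtain chain conditions on $R$ from the splitting of this embedding.

We use two facts from \cite[Chapter 10]{J}. If $|I|$ is not $\omega$-measurable, every countably complete ultrafilter on $I$ is principal. Measurable cardinals are strongly inaccessible, so if $\lambda$ is not $\omega$-measurable then neither are $\lambda^+$ and $2^\lambda$.

\begin{definition}
A \emph{test chain} assigns to each module $M$ a chain of additive subgroups $H_1(M)\supseteq H_2(M)\supseteq\cdots$ by one of the following rules:
\begin{enumerate}[(a)]
\item $H_n(M)=\{x\in M\mid L_nx=0\}$, for fixed left ideals $L_1\subseteq L_2\subseteq\cdots$.
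\item $H_n(M)=c^nM$, for a fixed $c\in R$ with $l(c)=l(c^2)$.
\end{enumerate}
Put $H_\infty(M)=\bigcap_nH_n(M)$. A subset $G$ of a free module $R^{(J)}$ is \emph{bounded} if there is a finite $J_0\subseteq J$ such that $g_j\in H_\infty(R)$ for all $g\in G$ and $j\notin J_0$.
\end{definition}

The subgroups $H_n$ and $H_\infty$ are preserved by homomorphisms, and they are computed coordinatewise in direct sums and products. In case (b) we have $l(c^n)=l(c)$ for all $n\geq 1$. We include a proof of the form of Chase's lemma that we need.

\begin{lemma}\label{l:chase}
Fix a test chain and a homomorphism $h:M\ra R^{(J)}$.
\begin{enumerate}[1)]
\item If $M$ is injective, then $h(H_n(M))$ is bounded for some $n$.
\item If $M=\prod_{i\in I}M_i$ and $|I|$ is not $\omega$-measurable, then $h(H_n(\prod_{i\notin I_0}M_i))$ is bounded for some $n$ and some finite $I_0\subseteq I$.
\end{enumerate}
\end{lemma}
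\begin{proof}
Say that a sequence $(G_n)$ of subgroups of $M$ is \emph{summable} if, for all $n_1<n_2<\cdots$ and $x_k\in G_{n_k}$, there is $x\in M$ such that
\[
x-(x_1+\dots+x_k)\in H_{n_{k+1}}(M)\quad\text{for all }k.
\]
We claim that in this case some $h(G_n)$ is bounded. Suppose not, and put $n_1=1$. Given $n_k$ and $x_1,\dots,x_{k-1}$, choose $x_k\in G_{n_k}$ and an index $j_k$ outside the supports of $h(x_1),\dots,h(x_{k-1})$ such that $h(x_k)_{j_k}\notin H_\infty(R)$. Then choose $n_{k+1}>n_k$ with $h(x_k)_{j_k}\notin H_{n_{k+1}}(R)$. The $j_k$ are distinct. For $x$ as above, $h(x)_{j_k}$ is congruent to $h(x_k)_{j_k}$ modulo $H_{n_{k+1}}(R)$, so it is nonzero for every $k$. This is impossible in $R^{(J)}$, which proves the claim.

1) In case (a) the sequence $(H_n(M))$ is summable. Indeed, $a\mapsto\sum_kax_k$ is a well-defined homomorphism $\bigcup_nL_n\ra M$. By injectivity it has the form $a\mapsto ax$, and this $x$ is as required. In case (b), for $x\in M$ the homomorphism $Rc^n\ra M$, $ac^n\mapsto acx$, is well defined and extends to $R$. Thus $cx\in c^nM$. Hence $H_1(M)=H_\infty(M)$, and its image under $h$ is bounded.

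2) Call $Y\subseteq I$ \emph{negligible} if $h(H_n(\prod_{i\in Y}M_i))$ is bounded for some $n$. The negligible sets form an ideal of the Boolean algebra of subsets of $I$. If $Y_1\supseteq Y_2\supseteq\cdots$ has empty intersection, then the subgroups $G_n=H_n(\prod_{i\in Y_n}M_i)$ form a summable sequence: the sum $\sum_kx_k$ is finite in each coordinate and can be taken as $x$. Therefore
\begin{equation}\label{e:negligible}
\text{every decreasing sequence with empty intersection has a negligible term.}
\end{equation}
In particular there is no infinite sequence $Z_1,Z_2,\dots$ of disjoint non-negligible sets, as one sees by taking $Y_n=\bigcup_{k\geq n}Z_k$. So the quotient Boolean algebra is finite. Either $I$ is negligible and we are done, or $I$ is a finite union of sets $Z$ representing its atoms. For such a $Z$, the sets $Y$ with $Z\setminus Y$ negligible form an ultrafilter on $I$ without negligible members. By \eqref{e:negligible} it is countably complete, hence principal. Thus each $Z$ becomes negligible after removing one point. Let $I_0$ consist of these points.
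\end{proof}

The next proposition is the key step.

\begin{proposition}\label{p:key}
Suppose that $R\ul{\Mod}$ is balanced and that $|R|$ is not $\omega$-measurable. For each test chain there is an $n$ with the following property: for every $x\in H_n(R)$ there is a finite set $Y\subseteq H_\infty(R)$ such that $l(Y)\subseteq l(x)$.
\end{proposition}
\begin{proof}
For a module $M$ put
\[
W(M)=\{x\in M\mid l(Y)x=0\text{ for some finite }Y\subseteq H_\infty(R)\}.
\]
This is an additive subgroup, it is preserved by homomorphisms, and $W(N)=N\cap W(M)$ for every submodule $N\subseteq M$. If $P$ is free then $H_\infty(P)\subseteq W(P)$, since for $Y$ one can take the set of coordinates of the given element. We have to prove that $H_n(R)\subseteq W(R)$ for some $n$.

Let $\lambda=|R|+\aleph_0$ and let $F$ be free with basis $(e_\alpha)_{\alpha<\lambda^+}$. Call $f:F\ra M$ \emph{small} if, for some $n$, the image of $f(H_n(F))$ in the group $M/W(M)$ has at most $\lambda$ elements. The properties of $W$ have the following consequences:
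\begin{enumerate}[i)]
\item A finite sum of small maps is small, and $gf$ is small whenever $f$ is.
\item $f$ is small if and only if the projection $F\ra F/\ker(f)$ is small.
\item If $M$ is free and some $f(H_n(F))$ is bounded, then $f$ is small.
\end{enumerate}
Let $\ck$ be the set of submodules $K\subseteq F$ for which the projection $\pi_K:F\ra F/K$ is small. Its cardinality is at most $2^{\lambda^+}$, so it is not $\omega$-measurable. The inclusion $\iota:F\ra E(F)$ and the maps $\pi_K$ define a monomorphism
\[
\mu:F\longrightarrow X=E(F)\oplus\prod_{K\in\ck}F/K.
\]

We claim that $h\mu$ is small for every $h:X\ra P$ with $P$ free. Apply Lemma \ref{l:chase} to the restrictions of $h$ to the two summands of $X$, and let $\ck_0\subseteq\ck$ be the finite set it provides. Then $h\mu$ is the sum of a map through $\iota$, a map through $\prod_{K\notin\ck_0}F/K$, and maps through $\pi_K$ for $K\in\ck_0$. The first two are small by the lemma and iii). The remaining ones, and the whole sum, are small by i). This proves the claim.

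By ii), $K=\ker(h\mu)$ belongs to $\ck$. So $F\ra\im(h\mu)\cong F/K$ extends to $X$, by means of the projection onto the factor $F/K$. Every projective module embeds in a free one, so $\mu$ is tight. By (F3) there is $h:X\ra F$ with $h\mu=\id_F$, and the claim shows that $\id_F$ is small.

Choose $n$ such that $H_n(F)$ has at most $\lambda$ elements modulo $W(F)$. If there were an $x\in H_n(R)\setminus W(R)$, the $\lambda^+$ elements $xe_\alpha$ of $H_n(F)$ would be pairwise incongruent modulo $W(F)$. Hence $H_n(R)\subseteq W(R)$.
\end{proof}

Test chains of type (a) will give the ascending chain condition on left annihilators. The next two lemmas obtain the descending one from test chains of type (b).

\begin{lemma}\label{l:length}
Let $\cn$ be an essentially small abelian category whose objects are noetherian, and let $C\neq 0$ and $N$ be objects of $\cn$. There is a bound on the integers $k$ for which some subobject of $N$ has a filtration with $k$ factors, all isomorphic to $C$.
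\end{lemma}
\begin{proof}
By Zorn's lemma there is a Serre subcategory $\cs$ that is maximal subject to $C\notin\cs$. The objects of the Serre quotient $\cn/\cs$ are noetherian and $C$ is nonzero there, so $\cn/\cs$ has a simple object. The objects of $\cn$ that have finite length in $\cn/\cs$ therefore form a Serre subcategory strictly larger than $\cs$. By maximality it contains $C$. In $\cn/\cs$ the noetherian object $N$ has a largest subobject of finite length, and its length is the required bound.
\end{proof}

\begin{lemma}\label{l:dcc}
Suppose that $E(R)$ is torsionless and that $R$ has the ascending chain condition on left annihilators. Suppose also that, for every $c\in R$ with $l(c)=l(c^2)$, there is a finite set $Y\subseteq\bigcap_kc^kR$ such that $l(Y)\subseteq l(c)$. Then $R$ has the descending chain condition on left annihilators.
\end{lemma}
\begin{proof}
Consider the hereditary torsion theory cogenerated by $E(R)$, and let $q$ be the exact functor from $R\Mod$ to the corresponding quotient category. Call $N\subseteq M$ \emph{closed} if $M/N$ is torsionfree. Then $N\mapsto qN$ is an order isomorphism from the closed submodules of $M$ onto the subobjects of $qM$ \cite[Chapters IX and X]{St}. If $qM$ is noetherian, then $qM=qM'$ for a finitely generated submodule $M'$. If moreover $M$ is torsionfree, then $M$ has finite uniform dimension.

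The modules $R$ and $E(R)$ cogenerate each other, so the closed left ideals are exactly the left annihilators. Thus $qR$ is noetherian, and we must show that it is artinian. Suppose that it is not.

\emph{Step 1. There is $c\in R$ with $l(c)=l(c^2)$ and $q(Rc/Rc^2)\neq 0$.}

Choose a closed two-sided ideal $\mathfrak p$ that is maximal subject to $q(R/\mathfrak p)$ not being artinian, and put $S=R/\mathfrak p$. The closure of a two-sided ideal $\mathfrak a$ is two-sided, because right multiplications preserve the torsion submodule of $R/\mathfrak a$. Hence $q(R/\mathfrak a)$ is artinian for every two-sided ideal $\mathfrak a\supsetneq\mathfrak p$.

The ring $S$ is prime. Indeed, suppose that $\mathfrak a,\mathfrak b\supsetneq\mathfrak p$ are ideals with $\mathfrak{ab}\subseteq\mathfrak p$. Then $\mathfrak b/\mathfrak p$ is an $R/\mathfrak a$-module, so the noetherian object $q(\mathfrak b/\mathfrak p)$ is a quotient of some $q(R/\mathfrak a)^m$ and is artinian. Since $q(R/\mathfrak b)$ is artinian too, so is $qS$, a contradiction.

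As an $R$-module, $S$ is torsionfree and $qS$ is noetherian. So $S$ has finite left uniform dimension, and its left annihilators, being closed, satisfy the ascending chain condition. Thus $S$ is a prime left Goldie ring. By Goldie's theorem \cite[2.3.5]{MR}, every essential left ideal of $S$ contains a regular element.

Some essential left ideal $L$ of $S$ has $q(S/L)\neq 0$. Otherwise, since every left ideal is a direct summand of an essential one, every subobject of $qS$ would be a direct summand. Being noetherian, $qS$ would then have finite length.

Choose $c\in R$ whose image in $S$ is a regular element of $L$. After replacing $c$ by a power we have $l(c)=l(c^2)$. Now $Rc/Rc^2$ maps onto $Sc/Sc^2\cong S/Sc$, which maps onto $S/L$. This completes Step 1.

\emph{Step 2. The contradiction.}

Take $Y=\{y_1,\dots,y_m\}$ as in the hypothesis and put $w=(y_1,\dots,y_m)\in R^m$. For each $k\geq 1$ write $w=c^kw_k$ with $w_k\in R^m$, and define
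\[
f_k:Rc\ra R^m,\qquad b\mapsto bw_k .
\]
We have $f_k(ac^k)=aw$. If $aw=0$ then $a\in l(Y)\subseteq l(c)$, so $f_k$ is monic on $Rc^k$.

Right multiplication by $c$ is an injective endomorphism of $Rc$. As $Rc$ has finite uniform dimension, its isomorphic copy $Rc^k$ is essential in it. Therefore $f_k$ is monic. It maps $Rc^k$ onto $Rw$, so it induces an embedding
\[
Rc/Rc^k\hookrightarrow R^m/Rw .
\]
The module on the left has a filtration with $k-1$ factors isomorphic to $Rc/Rc^2$, and the module on the right does not depend on $k$. This contradicts Lemma \ref{l:length}, applied to the noetherian objects of the quotient category with $C=q(Rc/Rc^2)$ and $N=q(R^m/Rw)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $R$ be a ring whose cardinality is not $\omega$-measurable. The following assertions are equivalent:
\begin{enumerate}[1)]
\item $R\ul{\Mod}$ is balanced.
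\item $R\ul{\Mod}$ is normal and conormal.
\item The injective envelope of every projective module is projective.
\item $E(R)$ is projective and $R$ has the ascending chain condition on left annihilators.
\item $E(R)$ is torsionless and $R$ has both chain conditions on left annihilators.
\end{enumerate}
The implications $5)\Rightarrow 4)\Rightarrow 3)\Leftrightarrow 2)\Rightarrow 1)$ hold for every ring.
\end{theorem}
\begin{proof}
$1)\Rightarrow 5)$ Let $N$ be the intersection of the kernels of all maps $E(R)\ra R$. Every map from $E(R)$ to a projective module vanishes on $N\cap R$. By Corollary \ref{c:reject} the inclusion $N\cap R\ra R$ is zero. Hence $N=0$, and $E(R)$ is torsionless.

Let $L_1\subseteq L_2\subseteq\cdots$ be left annihilators with union $L$. For the associated test chain of type (a) we have $H_n(R)=r(L_n)$ and $H_\infty(R)=r(L)$. Take $n$ as in Proposition \ref{p:key}. For $x\in r(L_n)$ there is $Y\subseteq r(L)$ with $L\subseteq l(Y)\subseteq l(x)$. Therefore $L\subseteq l(r(L_n))=L_n$, which proves the ascending chain condition.

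Finally, let $l(c)=l(c^2)$. Apply Proposition \ref{p:key} to the test chain of type (b) and to $x=c^n$. We get a finite $Y\subseteq\bigcap_kc^kR$ with $l(Y)\subseteq l(c^n)=l(c)$. Lemma \ref{l:dcc} now gives the descending chain condition.

$5)\Rightarrow 4)$ Among all maps $h:E(R)\ra R^m$, with $m$ finite, choose one for which the left annihilator $R\cap\ker(h)$ is minimal. Since $E(R)$ is torsionless, this annihilator is zero. So $h$ is monic, and $E(R)$ is a direct summand of $R^m$.

$4)\Rightarrow 3)$ Faith \cite{F} proved that all direct sums of copies of an injective module $E$ are injective if and only if the annihilators in $R$ of subsets of $E$ satisfy the ascending chain condition. This applies to $E(R)$, which embeds in a free module. Every projective module $P$ thus embeds in a projective and injective module $E(R)^{(J)}$, of which $E(P)$ is a direct summand.

$3)\Leftrightarrow 2)\Rightarrow 1)$ follows from Proposition \ref{p:normal} and Theorem \ref{t:conormal}.
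\end{proof}

\begin{corollary}\label{c:qf}
Let $R$ be a ring whose cardinality is not $\omega$-measurable.
\begin{enumerate}[1)]
\item If $R$ is commutative or left self-injective, then $R\ul{\Mod}$ is balanced if and only if $R$ is quasi-Frobenius.
\item If $R$ is left hereditary, then $R\ul{\Mod}$ is balanced if and only if it is abelian.
\end{enumerate}
\end{corollary}
\begin{proof}
1) A ring is quasi-Frobenius if and only if its projective modules are injective \cite{F}. This gives the `if' part. If $R\ul{\Mod}$ is balanced, the preceding proof shows that $E(R)$ is finitely generated projective and that every $E(R)^{(J)}$ is injective. This settles the self-injective case. Over a commutative ring a faithful finitely generated projective module is a generator. So $R$ is a summand of some $E(R)^n$, and is again self-injective.

2) Balance makes $E(R)$ projective. For a left hereditary ring this is equivalent to $R\ul{\Mod}$ being abelian \cite[Theorem 9.5]{MZ}.
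\end{proof}

\section{When the cardinality of the ring is measurable}\label{s:measurable}

We now show that the bound in Theorem \ref{t:main} cannot be raised. Let $\kappa$ be a measurable cardinal and fix a normal $\kappa$-complete non-principal ultrafilter $\cu$ on $\kappa$ \cite[Theorem 10.20]{J}. The words `almost all' refer to $\cu$. Normality means that a function $f$ with $f(\alpha)<\alpha$ for almost all $\alpha$ is constant on a member of $\cu$. In particular almost all $\alpha$ are limit ordinals.

Fix a prime $p$. For a commutative $\Fp$-algebra $B$, let $B\{\tau\}$ be the ring of twisted polynomials $\sum b_n\tau^n$, with $\tau b=b^p\tau$. Every commutative $B$-algebra is a $B\{\tau\}$-module on which $\tau$ acts by $x\mapsto x^p$, and homomorphisms of $B$-algebras are $B\{\tau\}$-linear.

Define a chain of commutative domains $(D_\alpha)_{\alpha<\kappa}$ as follows. Put $D_0=\Fp$ and take unions at limit ordinals. Given $D_\alpha$, take new indeterminates $t_\alpha$ and $y_\alpha$, let $K_\alpha$ be an algebraic closure of the field of fractions of $D_\alpha[t_\alpha]$, and put
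\[
D_{\alpha+1}=D_\alpha[t_\alpha]+y_\alpha K_\alpha[y_\alpha]\subseteq K_\alpha[y_\alpha].
\]
Let $D=\bigcup_{\alpha<\kappa}D_\alpha$, let $K$ be its field of fractions, and put $A_\alpha=D_\alpha\{\tau\}$ and $A=D\{\tau\}$. Then $|A_\alpha|<\kappa$ and $|A|=|K|=\kappa$. The field of fractions of $D_{\alpha+1}$ contains $K_\alpha$. So $K$ is the union of the chain of fields $K_\alpha$, and it is algebraically closed.

\begin{lemma}\label{l:injective}
For every set $J$ the $A$-module $K^{(J)}$ is injective, and the $A$-linear maps $K\ra K^{(J)}$ are the maps $x\mapsto xv$ with $v\in\Fp^{(J)}$.
\end{lemma}
\begin{proof}
Let $L$ be a nonzero left ideal of $A$ and let $g:L\ra K^{(J)}$ be $A$-linear. The set $KL=\{s^{-1}a\mid 0\neq s\in D,\ a\in L\}$ is a left ideal of $K\{\tau\}$, and $g$ extends to it $K\{\tau\}$-linearly by $g(s^{-1}a)=s^{-1}g(a)$. By the division algorithm, $KL=K\{\tau\}d$ for some $d\neq 0$. The element $d$ acts on $K$ as a nonconstant additive polynomial, hence surjectively. So $g(d)=dz$ for some $z\in K^{(J)}$, and then $g(a)=az$ for all $a\in L$. Baer's criterion gives injectivity.

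A $D$-linear map $K\ra K^{(J)}$ is $K$-linear, so it has the form $x\mapsto xv$. It commutes with $\tau$ exactly when $\tau v=v$, that is, when $v\in\Fp^{(J)}$.
\end{proof}

\begin{lemma}\label{l:ultra}
For every set $J$ there is an epimorphism of $A$-modules $(D^{(J)})^\kappa\ra A^{(J)}$.
\end{lemma}
\begin{proof}
Setting $y_\beta=0$ and then $t_\beta=0$ gives ring retractions $D_{\beta+1}\ra D_\beta[t_\beta]\ra D_\beta$. Fix $\alpha$. Composing these retractions at successor ordinals and taking unions at limit ordinals, we get compatible retractions $D_\beta\ra D_\alpha[t_\alpha]$ for all $\beta>\alpha$. They define a ring retraction $D\ra D_\alpha[t_\alpha]$. Compose it with the map
\[
D_\alpha[t_\alpha]\ra A_\alpha,\qquad \sum_m b_mt_\alpha^m\mapsto\sum_{n\geq 0} b_{p^n}\tau^n ,
\]
which is $D_\alpha$-linear and commutes with $\tau$. The result is an $A_\alpha$-linear map $\pi_\alpha:D\ra A_\alpha$ with $\pi_\alpha(t_\alpha)=1$.

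Every family $(a_\alpha)_{\alpha<\kappa}$ with $a_\alpha\in A_\alpha$ is constant on a member of $\cu$. Indeed, for a limit ordinal $\alpha$ we have $a_\alpha\in A_{f(\alpha)}$ for some $f(\alpha)<\alpha$. By normality, almost all $a_\alpha$ lie in a single $A_\beta$. Since $|A_\beta|<\kappa$ and $\cu$ is $\kappa$-complete, almost all of them are equal. Write $\lim a_\alpha\in A$ for their common value.

For $z=(z_\alpha)\in(D^{(J)})^\kappa$ and $j\in J$ put
\[
\Phi(z)_j=\lim\pi_\alpha(z_{\alpha,j}).
\]
By countable completeness there is an $n$ such that almost all $z_\alpha$ have exactly $n$ nonzero coordinates. If $\Phi(z)_j\neq 0$, then $z_{\alpha,j}\neq 0$ for almost all $\alpha$. So there are at most $n$ such indices $j$, and $\Phi(z)\in A^{(J)}$.

The map $\Phi$ is additive. It is $A$-linear because each $a\in A$ lies in almost all $A_\alpha$. If $e_j$ denotes the $j$-th unit vector, then $\Phi((t_\alpha e_j)_\alpha)=e_j$. Hence $\Phi$ is onto.
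\end{proof}

\begin{theorem}\label{t:measurable}
The ring
\[
R=\begin{pmatrix}A&K\\0&\Fp\end{pmatrix}
\]
has cardinality $\kappa$. The category $R\ul{\Mod}$ is balanced and conormal, but it is not normal, and $E(R)$ is not projective.
\end{theorem}
\begin{proof}
Let $e$ be the upper left idempotent, and regard $A$-modules as $R$-modules through the projection $R\ra A$. Then $R=A\oplus Q$ as a left module, where $A=Re$ and $Q=R(1-e)$ is the second column. The module $K=eQ$ is a submodule of $Q$.

The exact functor $M\mapsto eM$ from $R\Mod$ to $A\Mod$ has right adjoint $\Hom_A(eR,-)$, which therefore preserves injectives. Since $eR=A\oplus K$ as an $A$-module, Lemma \ref{l:injective} shows that the unit
\[
Q^{(J)}\longrightarrow\Hom_A(eR,K^{(J)})=K^{(J)}\oplus\Hom_A(K,K^{(J)})
\]
is bijective and that its target is injective. Thus $Q^{(J)}$ is projective and injective for every set $J$.

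By Lemma \ref{l:tight}, the submodule $D^{(J)}$ of $Q^{(J)}$ is tightly injective, and so is $(D^{(J)})^\kappa$. By Lemma \ref{l:ultra}, the projective module $A^{(J)}$ is a direct summand of this product. Hence $R^{(J)}=A^{(J)}\oplus Q^{(J)}$ is tightly injective, and so is every projective module. By Theorem \ref{t:conormal}, $R\ul{\Mod}$ is balanced and conormal.

Suppose that $E(R)$ is projective, and embed it in some $R^{(J)}$. The image $z$ of $e$ lies in $eR^{(J)}=A^{(J)}\oplus K^{(J)}$ and has zero annihilator in $A$. Right multiplication by $\tau^n$ is an injective endomorphism of $Re=A$. The injectivity of $E(R)$ therefore gives $z\in\tau^neR^{(J)}$ for every $n$. Since $\bigcap_n\tau^nA=0$, we get $z\in K^{(J)}$.

The elements $z,\tau z,\tau^2z,\dots$ have the same finite support. So they are linearly dependent over $K$, and hence over $D$. This gives a nonzero element of $A$ that kills $z$, a contradiction. Thus $E(R)$ is not projective, and $R\ul{\Mod}$ is not normal by Proposition \ref{p:normal}.
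\end{proof}

Theorems \ref{t:main} and \ref{t:measurable} together give the following.

\begin{corollary}
The following assertions are equivalent:
\begin{enumerate}[1)]
\item Statement $(*)$ holds for every ring $R$.
\item For every ring $R$, if $R\ul{\Mod}$ is balanced then it is normal.
\item There is no measurable cardinal.
\end{enumerate}
If they fail, the least cardinality of a counterexample to $(*)$ is the first measurable cardinal.
\end{corollary}

\section{Some examples}\label{s:examples}

These examples need no set-theoretic hypothesis. The first shows that Theorem \ref{t:main} covers balanced categories to which Theorem \ref{t:finite} does not apply.

\begin{example}
Consider the well-known ring $R=\left(\begin{smallmatrix}\mathbf Z&\mathbf Q\\0&\mathbf Q\end{smallmatrix}\right)$, and let $Q$ be its second column. The adjunction used in the proof of Theorem \ref{t:measurable} shows that every $Q^{(J)}$ is injective. Since $R$ embeds in $Q^2$, injective envelopes of projective modules are projective, and $R\ul{\Mod}$ is balanced. If the projective modules were covariantly finite, they would be closed under products, and $R$ would be left perfect \cite[Theorem 3.3]{Ch60}. This is not so, because $R$ maps onto $\mathbf Z$.
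\end{example}

Balance entered the proof of Theorem \ref{t:finite} only through Corollary \ref{c:reject}. In general the conclusion of that corollary is weaker than balance.

\begin{example}
Let $R=\Fp^{\mathbf N}$ and let $\ct$ be the class of all projective modules. The module $R$ is injective and cogenerates every projective module. So, if a submodule $N\subseteq X$ has a nonzero map to a projective module, then some map $X\ra R$ is nonzero on $N$. Thus the conclusion of Corollary \ref{c:reject} holds. But $R$ is not quasi-Frobenius, and $R\ul{\Mod}$ is not balanced by Corollary \ref{c:qf}.
\end{example}

Finally, for a general $\ct$ balance does not imply normality, even over a ring of the cardinality of the continuum.

\begin{example}
Let $R_n$ be the ring of upper triangular $n\times n$ matrices over $\Fp$. Put $R=\prod_{n\geq 1}R_n$ and $\ca=R\Mod$, and let $\ct$ consist of the finitely generated projective modules. The last column $C_n$ of $R_n$ is projective and injective over $R_n$, hence over $R$, and $E(R_n)=C_n^n$. By Lemma \ref{l:tight}, each $R_n$ is tightly injective, and therefore so are their product $R$ and all objects of $\ct$. So $\ul{\ca}$ is balanced by Theorem \ref{t:conormal}.

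On the other hand, $E(R)$ has $C_n^n$ as a direct summand for every $n$. This summand needs $n$ generators, because it maps onto the $n$-th power of a one-dimensional simple module. Hence $E(R)\notin\ct$, and $\ul{\ca}$ is not normal by Proposition \ref{p:normal}.
\end{example}

\end{document}
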